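# Exact Exponents and Sharp Bounds for the Multifractal Distributions of a Dendrite on Its Stem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miki and Honjo observed that the area, perimeter length and growth rate of a dendritic crystal are multifractal when projected on its stem. They fitted the area by a binomial branching process with $p=0.68$, and conjectured $D(1)=1/D_f$ for the growth rate, where $D_f$ is the fractal dimension. We treat these distributions analytically. For a uniformly fractal dendrite the area spectrum extends exactly from $D_f-1$ to $D_f$. This accounts for the fitted $p$ and shows that an exactly binomial spectrum requires $p=2/3$. For self-similar fourfold lattice dendrites we prove that the growth rate is multifractal, obtain its joint spectrum with the area, and show that $1/2<D(1)<1$. The pairs $(D_f,D(1))$ are dense in $[1,2]\times[1/2,1]$, so both bounds are sharp and the conjectured relation fails in general.

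**Keywords:** dendrite, sidebranches, multifractal, harmonic measure, information dimension

## 1. Introduction

In diffusion-controlled crystal growth, anisotropy selects a straight stem, and screening among the sidebranches builds a hierarchy of lengths [1]. A fourfold, quasi-two-dimensional dendrite has fractal dimension $D_f\approx1.5$–$1.6$ [2]. For NH₄Cl the measured values are $1.55\pm0.04$ for the area and $1.53\pm0.02$ for the interface [3].

Miki and Honjo [4] cut such a crystal into strips perpendicular to the stem. They found multifractal scaling of the area, perimeter length and growth rate in the strips, and left three questions open.

1. The area resembles a binomial branching process [5] with $p=0.68$. What fixes this number?
2. Is the information dimension of the projected growth rate $D(1)=1/D_f$? They proposed this from Makarov's theorem [6] and an assumed similarity between the spectra on the interface and on the stem.
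3. What is the joint spectrum $F(\alpha_1,\alpha_2)$ of the pattern and its growth rate?

Several related results are known. For the Sierpiński carpet and gasket, the local exponent of the projected mass is $D_f$ minus the dimension of a slice [7,8]; our treatment of the area uses the same idea. Harmonic measure on conformal repellers is known to be almost multiplicative [9,10]. Feng and Lau [11] constructed Gibbs measures for submultiplicative weights, and we follow their method. For projections of harmonic measure, Gross [12] showed that every centred law of finite variance arises from some simply connected domain. His construction imposes neither fourfold symmetry nor a fractal dimension.

Here we answer the three questions for explicit classes of patterns. Section 2 defines the patterns. Section 3 sets up the multifractal description and derives a branching law for the growth rate from the Laplace equation. Section 4 contains the results and their comparison with the published measurements, and Section 5 the summary.

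## 2. Patterns

We write $f\asymp g$ if $f/g$ lies between positive constants that do not depend on the scale or position. The letters $c,C$ denote such constants, and $B(\mathbf r,r)$ is a disc.

### 2.1 Regular dendrites

Take the stem length as the unit, and let $a\ge0$ be a microscopic cutoff, such as the branch thickness. Consider a compact pattern $K$ in the region $0\le X\le1$ of the $(X,Z)$ plane. Let $M$ be a probability measure on it, representing area or perimeter length. We call $K$ a *regular dendrite* of dimension $D_f\in(1,2)$ if, for some $\Lambda\ge1$:

- **(R1)** $\Lambda^{-1}r^{D_f}\le M(B(\mathbf r,r))\le\Lambda r^{D_f}$ for $\mathbf r\in K$ and $a<r\le1$.
- **(R2)** $K$ contains the stem $[0,1]\times\{0\}$ and a sidebranch $\{X_0\}\times[0,1/\Lambda]$.
- **(R3)** The tip lies in a wedge: $|Z|\le\Lambda(1-X+a)$ on $K$.

No exact self-similarity is required. Scaling limits are taken with $a\to0$ at fixed $\Lambda$.

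### 2.2 Hierarchical dendrites

Let $b=2m+1\ge3$. A *generator* of size $b$ is a set $\mathcal A\subset\{-m,\dots,m\}^2$ of $N$ sites with three properties:

- It contains both axes and has the symmetries of the square.
- Its only sites on the border of the array are $(\pm m,0)$ and $(0,\pm m)$.
- Its nearest-neighbour bonds form a tree.

Given generators $\mathcal A_k$ of sizes $b_k$, put $\epsilon_n=(b_1\cdots b_n)^{-1}$ and
$$
K=\Big\{\sum_{k\ge1}\epsilon_k\,(x_k,z_k):\ (x_k,z_k)\in\mathcal A_k\Big\}\subset Q=[-\tfrac12,\tfrac12]^2 .
$$
We call $K$ a *hierarchical dendrite*, and a *self-similar dendrite* if all $\mathcal A_k$ coincide. The case $b=3$ is Vicsek's snowflake [13]. The self-similar ones are symmetric labyrinth fractals [14].

A word $u$ of $n$ digits $(x_k,z_k)$ specifies a *cell* $Q_u=S_uQ$ of side $\epsilon_n$, where $S_u$ is a dilation followed by a translation. Then $K_u=K\cap Q_u$ equals $S_uK^{(n)}$, where $K^{(n)}$ is built from $\mathcal A_{n+1},\mathcal A_{n+2},\dots$. We need three facts.

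**(P1)** $K_u$ contains the two midlines of $Q_u$ and meets $\partial Q_u$ only at their four ends, its *tips*. The corners of $Q_u$ are at distance at least $\epsilon_{n+1}$ from $K$. This follows from the first two properties of a generator. In particular, $K$ has no interior and is its own interface.

**(P2)** The cells of level $n$ again form a generator, because copies of a tree are joined along a tree by single bonds. Thus a periodic sequence of generators gives a self-similar dendrite.

**(P3)** $K$ is connected and locally connected, and its complement $\Omega$ in the Riemann sphere is simply connected. Indeed, the convex hulls of the level-$n$ pieces touch only at tips, in the pattern of a tree. Their union is therefore connected and does not separate the plane, and these unions decrease to $K$. Local connectedness holds because $K$ is a finite union of arbitrarily small continua.

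A self-similar dendrite has $D_f=\log N/\log b$. With mass $N^{-n}$ on each level-$n$ cell, it is a translate of a regular dendrite with $a=0$. To check (R3), take a point whose expansion starts with exactly $n$ digits $(m,0)$. It has $\frac12-X\ge b^{-n-1}$ and $|Z|\le b^{-n}/2$, so
$$
|Z|\le \tfrac b2\left(\tfrac12-X\right)\quad\text{on }K. \tag{1}
$$

## 3. Multifractal

### 3.1 Formulation on the stem

Let $p_j(\epsilon)$ be the normalized measure of the $j$-th vertical strip of width $\epsilon$. As in [4], define
$$
\mathcal Z(q,\epsilon)=\sum_{p_j>0}p_j^q,\qquad
\tau(q)=\lim_{\epsilon\to0}\frac{\log\mathcal Z}{\log\epsilon},\qquad
D(1)=\lim_{\epsilon\to0}\frac{\sum_jp_j\log p_j}{\log\epsilon}.
$$
Put $D(q)=\tau(q)/(q-1)$ for $q\neq1$, $\alpha(q)=\tau'(q)$, $\alpha_{\min}=D(\infty)$ and $\alpha_{\max}=D(-\infty)$. Lower limits are understood where existence has not been shown. Shifting the strips, or changing $\epsilon$ by a bounded factor, changes the entropy by a bounded amount. The same holds for $\log\mathcal Z$ when $q\ge0$.

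The binomial process with weights $p>1/2$ and $1-p$ has $\tau(q)=-\log_2[p^q+(1-p)^q]$. Hence
$$
\alpha_{\min}=-\log_2p,\qquad\alpha_{\max}=-\log_2(1-p). \tag{2}
$$

The growth rate is the harmonic measure $\omega$ seen from infinity, with surface tension neglected as in [4]. For a hierarchical dendrite it has three equivalent descriptions [15,16].

- It is the landing distribution on $K$ of a Brownian walker released at infinity.
- It equals $\Delta G/2\pi$, where $G$ is harmonic off $K$, vanishes on $K$, and grows like $\log|\mathbf r|$.
- It is the image of normalized arc length $\lambda$ under the conformal map $\Phi$ from the unit disc onto $\Omega$ with $\Phi(0)=\infty$. By (P3), $\Phi$ is continuous up to the circle. Also $G(\Phi(\eta))=-\log|\eta|$.

The measure $\omega$ has no atoms, so almost every landing point has unique digits.

We use two theorems valid for every planar continuum that is not a point. *Beurling's estimate* [16] says that the walker reaches a disc of radius $r$ centred on $K$, before absorption, with probability at most $C(r/\operatorname{diam}K)^{1/2}$. *Makarov's theorem* [6] says that $\omega$ vanishes on every set of Hausdorff dimension less than 1.

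Take square grids of meshes $\epsilon_n$, with $\epsilon_{n+1}\le\epsilon_n/2$. Let $\mathbf x_n$ and $\mathbf z_n$ be the column and row in which the walker lands, and let $H$ denote Shannon entropy. Then
$$
H(\mathbf x_n,\mathbf z_n)\ge(1-o(1))\log(1/\epsilon_n). \tag{3}
$$
Indeed, for $s<1$ at most $\epsilon_n^{-s}$ squares have measure at least $\epsilon_n^s$. The points lying in such squares for infinitely many $n$ form a set of dimension at most $s$, hence of measure zero. Fatou's lemma gives (3).

### 3.2 Branching process for the growth rate

In the binomial process, the way a segment divides its weight does not depend on earlier stages. The next lemma shows that the diffusion field has a similar property, up to constants and a delay of three stages.

**Lemma 1.** *For a self-similar dendrite, every word $u$ and every Borel set $E\subset K$ satisfy*
$$
\omega(S_uE)\le C\,\omega(K_u)\,\omega(E),\qquad
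\sum_{|w|=3}\omega(S_{uw}E)\ge c\,\omega(K_u)\,\omega(E). \tag{4}
$$

*Proof. Step 1: pockets.* The midlines divide the interior of $Q_u$ into four open squares. A *pocket* $U$ is one of these squares with $K$ removed. Its *mouth* consists of the two half-edges of $Q_u$ that meet at the corresponding corner $\mathbf r_U$.

By (P1), the mouth is a crosscut of $\Omega$, and $U$ is the bounded component that it cuts off. The preimage of the mouth under $\Phi$ therefore cuts off a nonempty open arc $I_U$ of the circle [15, §2.4]. Arcs of the same level are disjoint.

The four arcs of level zero are congruent, and every arc lies in one of them, so $\lambda(I_U)\le1/4$. Apart from its tips, $K_u$ can be approached only through its own four pockets. Therefore
$$
\omega(S_uE)=\sum_{U\subset Q_u}\lambda\big(I_U\cap\Phi^{-1}(S_uE)\big). \tag{5}
$$

Let $U_0$ be the upper right pocket of $Q$, and put $W=U_0\cup B(\mathbf r_{U_0},1/(2b))$. Then $S_uW\subset\Omega$ for every $u$, and the other three corners have rotated copies of this domain. A walker started at $\mathbf r_U$ lands from inside $U$, without first leaving that domain, with a fixed positive probability.

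*Step 2: neighbouring arcs.* Each end of $I_U$ corresponds to a half-edge $e$ of the mouth. There are two cases.

- The grid square across $e$ is a cell. Then one of its pockets $U'$ has $e$ in its mouth, and $\mathbf r_{U'}=\mathbf r_U$.
- That square is empty. Then let $U'$ be the pocket of $Q_u$ whose mouth contains the other half of the same edge. The two half-edges are joined by arbitrarily small semicircles in $\Omega$, so their preimages end at the same point. The corners $\mathbf r_U$ and $\mathbf r_{U'}$ are joined through the empty square by a Harnack chain of bounded length.

In both cases $I_{U'}$ adjoins $I_U$. So there is a constant $\delta>0$ such that $I_U$ and its two neighbours $I^\pm$ each have harmonic measure at least $\delta$ as seen from $\eta=\Phi^{-1}(\mathbf r_U)$.

*Step 3: the Poisson kernel.* Put $\rho=1-|\eta|$ and $P(\zeta)=(1-|\eta|^2)/|\zeta-\eta|^2$. Since $P\le2/\rho$, Step 2 gives $\lambda(I_U)\ge\delta\rho/2$.

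Outside the arc $J=\{\zeta:|\zeta-\eta|\le R\rho\}$, the integral of $P$ is $O(1/R)$. For a fixed large $R$, the arc $J$ therefore meets $I^-$, $I_U$ and $I^+$. It must then contain either $I_U$ or the remaining arc beyond $I^-$ and $I^+$. The latter has length at least $1/4\ge\lambda(I_U)$. In either case $\lambda(I_U)\le\lambda(J)\le C\rho$.

It follows that $|\zeta-\eta|\asymp\rho$ on $I_U$. Since $G$ is bounded on $Q$, we conclude that
$$
\lambda(I_U)\asymp\rho\asymp G(\mathbf r_U),\qquad P\asymp1/\lambda(I_U)\ \text{ on }I_U. \tag{6}
$$

*Step 4: the upper bound.* By (6), each term of (5) is at most $C\lambda(I_U)$ times the probability of landing on $S_uE$ from $\mathbf r_U$. Removing $K\setminus K_u$ can only increase this probability. After rescaling, it becomes the probability of landing on $E$ from a corner of $Q$. By Harnack's inequality this is at most $C\omega(E)$. Summing over the four pockets proves the first inequality.

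*Step 5: the lower bound.* By (5) and (6), some pocket of $Q_u$ has $G(\mathbf r_U)\ge c\,\omega(K_u)$. By symmetry we may take it to be $S_uU_0$.

First let $E$ lie in the sector $K_+=K\cap\{X\ge|Z|\}$. This is a compact subset of $V=(-\frac12,\frac32)\times(-\frac12,\frac12)$. Choose
$$
w=\big((1,0),(0,1),(0,m)\big).
$$
The first two digits place the cell inside the upper right quarter of $Q$, and the site $(1,m)$ is empty. Hence $S_w(V\setminus K)\subset U_0$.

The function $h=G\circ S_{uw}$ is therefore positive and harmonic on $V\setminus K$, and it vanishes on $K\cap V$. Harnack's inequality for $G\circ S_u$ in $W$ gives $h\ge c\,\omega(K_u)$ on each fixed compact subset of $V\setminus K$.

By continuity of $\Phi$ there is $r\in(0,\frac12)$ with the following property. For every $\zeta$ in a closed neighbourhood of $\Phi^{-1}(K_+)$ on the circle, the disc of radius $r$ internally tangent at $\zeta$ is mapped into $V\setminus K$. Harnack's inequality in that disc gives, for $1-r\le s<1$,
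$$
h(\Phi(s\zeta))\ge\frac{1-s}{2r}\,h\big(\Phi((1-r)\zeta)\big)\ge c\,\omega(K_u)\,G(\Phi(s\zeta)).
$$
Thus $h-c\,\omega(K_u)G$ is nonnegative in a neighbourhood of $K_+$. It is continuous, zero on $K$ and harmonic off $K$, so it is subharmonic there. Taking the Laplacian gives $\omega(S_{uw}E)\ge c\,\omega(K_u)\omega(E)$.

Rotating the last digit of $w$ treats the other three sectors. One of the four sectors carries at least a quarter of $\omega(E)$, which completes the proof. ∎

To compare different generators we also need a bound whose constant does not depend on them.

**Lemma 2.** *Let $K$ be a hierarchical dendrite and $\omega^{(n)}$ the harmonic measure of $K^{(n)}$. There is an absolute constant $C_0$ such that $\sum_{|u|=n}\omega(S_uE)\le C_0\,\omega^{(n)}(E)$ for all Borel sets $E\subset K^{(n)}$.*

*Proof.* Let $B_u$ be the disc of radius $\epsilon_n$ concentric with $Q_u$. To land on $S_uE$, the walker must first reach $\partial B_u$. From there it lands on $S_uE$ with probability at most $C\omega^{(n)}(E)$. To see this, remove $K\setminus K_u$ and apply Harnack's inequality outside the circle circumscribed about $Q_u$.

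From $\partial B_u$, a free walker hits a midline of $Q_u$ before leaving the doubled disc $2B_u$ with probability at least an absolute $c$. So $\partial B_u$ is reached with probability at most $\omega(2B_u)/c$. The discs $2B_u$ have bounded overlap, and summing over $u$ gives the claim. ∎

## 4. Results and Discussion

### 4.1 Area distribution

**Theorem 1.** *For a regular dendrite, let $3a<\epsilon\le1/2$ with $1/\epsilon$ an integer. Then $\max_jp_j\asymp\epsilon^{D_f-1}$ and $\min_jp_j\asymp\epsilon^{D_f}$, with constants depending only on $\Lambda$. Consequently*
$$
\alpha_{\min}=D_f-1,\qquad\alpha_{\max}=D_f. \tag{7}
$$
*The spectrum can be binomial only if $p=2/3$ and $D_f=\log_23$, and this case occurs.*

*Proof.* By (R1), a square of side $\epsilon$ has mass at most $C\epsilon^{D_f}$. By (R3), the part of $K$ in any strip is covered by $C/\epsilon$ such squares, and the part in the strip at the tip by $C$ of them. This gives both upper bounds.

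Every strip contains a disc of radius $\epsilon/3$ centred on the stem. The sidebranch carries the centres of at least $1/(\Lambda\epsilon)$ disjoint discs of this radius, all within the same two strips. This gives both lower bounds.

The sum $\mathcal Z$ lies between its largest term and $1/\epsilon$ times that term. Hence $|\tau(q)-(D_f-1)q|\le1$ for $q>0$, and $|\tau(q)-D_fq|\le1$ for $q<0$. This proves (7). Comparing (2) with (7) gives $p=2(1-p)$, so $p=2/3$ and $D_f=\log_23$.

For an example, take the sites $(i,j)$ with $0\le i,j<2^n$ whose binary expansions have no 1 in a common place. This is the classical lattice form of the Sierpiński gasket. Use spacing $a=2^{-n}$, and inscribe the same thick plus sign in the square around each site.

Each stage consists of three copies of the previous one joined by two bonds, so the pattern is a tree of mutually perpendicular branches. Every occupied dyadic block of side $2^k$ contains $3^k$ sites, which gives (R1). The row $j=0$ and the column $i=0$ give (R2), and $i+j<2^n$ gives (R3).

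A digit 0 of $i$ allows two values of the corresponding digit of $j$, while a digit 1 allows one. The area is therefore exactly binomial with $p=2/3$. ∎

In this example every second sidebranch ends each time the height doubles, which is the simplest outcome of sidebranch competition.

In [4], $p$ was chosen to reproduce $\alpha_{\min}$. By (7), that procedure returns
$$
p=2^{1-D_f}
$$
for every regular dendrite, whether or not the spectrum is binomial. The separately measured $D_f=1.55\pm0.04$ gives $p=0.68\pm0.02$, which is the fitted value. Table I compares the exponents.

| | $\alpha_{\min}$ | $\alpha_{\max}$ | $\alpha(q=0)$ | $D(1)$ |
|---|---|---|---|---|
| Experiment [4] | 0.54±0.06 | 1.58±0.11 | 1.05±0.02 | 0.94±0.03 |
| Eq. (7), with $D_f$ from [3] | 0.55±0.04 | 1.55±0.04 | – | – |
| $p=2/3$, no free parameter | 0.585 | 1.585 | 1.085 | 0.918 |
| Fitted $p=0.68$ [4] | 0.56 | 1.64 | 1.10 | 0.90 |

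*Table I. Exponents of the area distribution.*

### 4.2 Perimeter length

Suppose that the area and the perimeter length both satisfy (R1) with the same $D_f$, as they do in the example above. Then (7) holds for both. Moreover, *their spectra coincide for all $q\ge0$.*

To see this, let $p_j$ and $p_j'$ be their strip weights, and let $n_j$ be the number of grid squares of side $\epsilon$ in strip $j$ that meet $K$. By (R1),
$$
p_j\le Cn_j\epsilon^{D_f}\le C'(p'_{j-1}+p'_j+p'_{j+1}).
$$
The same holds with the two measures exchanged, so the partition functions are comparable.

The measured perimeter exponents [4], $\alpha_{\min}=0.67\pm0.07$ and $\alpha_{\max}=1.28\pm0.16$, span a narrower interval than (7). The branches in those images are 5–25 pixels thick and the strips 6–120 pixels wide. The condition $\epsilon>3a$ is thus met in only part of the fitted range, for the area as well as the perimeter.

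### 4.3 Growth rate distribution

For a self-similar dendrite, a word $\mathbf i=x_1\cdots x_n$ labels a strip of width $b^{-n}$. Let $A(\mathbf i)$ be its mass and $\nu(\mathbf i)$ its growth rate. Both are positive.

**Theorem 2.** *For every self-similar dendrite the following hold.*

*(a) For $t\in\mathbb R$ and $q>0$,*
$$
\mathcal Z_n:=\sum_{|\mathbf i|=n}A(\mathbf i)^t\nu(\mathbf i)^q\asymp b^{-n\tau(t,q)},
$$
*where $\tau(t,q)$ is concave and continuously differentiable.*

*(b) Let $(\alpha_1,\alpha_2)=\nabla\tau(t,q)$. Consider the points of the stem whose nested strips satisfy $A=b^{-n(\alpha_1+o(1))}$ and $\nu=b^{-n(\alpha_2+o(1))}$. This set has Hausdorff dimension*
$$
F(\alpha_1,\alpha_2)=t\alpha_1+q\alpha_2-\tau(t,q). \tag{8}
$$

*(c) The growth rate is multifractal: $D(q)$ exists and is strictly decreasing for $q\ge0$.*

*(d) These $D(q)$ are unchanged if $\omega$ is restricted to a part of $K$ that contains some $K_u$, such as one side of one arm.*

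*Proof.* The mass $A$ is multiplicative. Sum (4) over the cells of a strip and put $\phi=A^t\nu^q$. We obtain
$$
\phi(\mathbf{ij})\le C\phi(\mathbf i)\phi(\mathbf j),\qquad
\sum_{|\mathbf k|=3}\phi(\mathbf{ikj})\ge c\,\phi(\mathbf i)\phi(\mathbf j), \tag{9}
$$
with constants locally uniform in $(t,q)$. The deduction of (a) and (b) from (9) follows the scheme of [11].

*Parts (a) and (b).* By (9),
$$
\mathcal Z_{n+l}\le C\mathcal Z_n\mathcal Z_l\le C'\mathcal Z_{n+l+3}\le C''\mathcal Z_{n+l}.
$$
Fekete's lemma gives the power law, and Hölder's inequality gives concavity.

Put $\psi(\mathbf i)=b^{|\mathbf i|\tau}\phi(\mathbf i)$, and give the words of length $L$ the probabilities $\phi/\mathcal Z_L$. By (9), a prescribed block $\mathbf i$ more than three digits from both ends has probability $\asymp\psi(\mathbf i)$. Two such blocks $\mathbf i,\mathbf j$ more than six digits apart have joint probability $\asymp\psi(\mathbf i)\psi(\mathbf j)$.

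Average over positions and let $L\to\infty$ along a subsequence. This gives a shift-invariant measure $\mu=\mu_{t,q}$ with
$$
\mu(\mathbf i)\asymp b^{|\mathbf i|\tau}A(\mathbf i)^t\nu(\mathbf i)^q. \tag{10}
$$
The two-block estimate makes $\mu$ ergodic. Hence it is the only invariant probability measure satisfying (10). Since the constants are locally uniform, $\mu$ depends weakly continuously on $(t,q)$.

By the ergodic theorems of Birkhoff and Kingman, $-n^{-1}\log_bA$ and $-n^{-1}\log_b\nu$ converge to constants, $\mu$-almost everywhere and in mean. For the moment denote these constants by $\alpha_1$ and $\alpha_2$. By (10), the right side of (8) is the entropy of $\mu$ divided by $\log b$.

The constant $\alpha_1$ is continuous in $(t,q)$. By (9),
$$
\alpha_2=\sup_n\frac1n\sum_{|\mathbf i|=n}\mu(\mathbf i)\,\big[-\log_b(C\nu(\mathbf i))\big],
$$
so $\alpha_2$ is lower semicontinuous. It is also upper semicontinuous, because entropy is and $q>0$.

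Jensen's inequality and (10) give
$$
\tau(t',q')\le\tau(t,q)+(t'-t)\alpha_1+(q'-q)\alpha_2.
$$
The supporting planes of $\tau$ thus have continuously varying slopes. Hence $\tau$ is $C^1$ with gradient $(\alpha_1,\alpha_2)$.

The set in (b) has full $\mu$-measure. By (10), $-n^{-1}\log_b\mu(x_1\cdots x_n)\to F$ at every one of its points. By Billingsley's lemma [17], these two facts imply that its dimension is $F$.

*Part (c).* Write $\tau(q)=\tau(0,q)$. This function is concave on $[0,\infty)$, with $\tau(0)=-1$ and $\tau(1)=0$. Since $\nu\asymp\mu_{0,1}$, convergence in mean gives $D(1)=\tau'(1)$. It remains to prove strict concavity.

Suppose $\tau$ is affine on $[q_1,q_2]$, where $0<q_1<q_2$. Then (10) gives
$$
\sum_{|\mathbf i|=n}\big[\mu_{0,q_1}(\mathbf i)\,\mu_{0,q_2}(\mathbf i)\big]^{1/2}\asymp1.
$$
For mutually singular measures this sum tends to zero. The two measures are ergodic, so they must coincide. Then (10) forces $\nu(\mathbf i)\asymp b^{-n}$ for all strips.

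However, by (1), $K$ lies in a triangle with an angle $\theta<\pi$ at the tip of the stem. Compare $G$ with the Green function of the exterior of this triangle. At the corner $(\frac12,\frac12b^{-n})$ of the last cell on the stem we get $G\ge cb^{-n\gamma}$, where $\gamma=\pi/(2\pi-\theta)<1$. By (6), the last strip has $\nu\ge cb^{-n\gamma}$, a contradiction.

*Part (d).* The restricted weights satisfy $\nu'\le\nu$. If $\mathbf i$ is the column of $u$, then (4) gives $\sum_{|\mathbf k|=3}\nu'(\mathbf{ikj})\ge c\,\omega(K_u)\nu(\mathbf j)$. So $\tau(q)$ is unchanged for $q\ge0$. The value $D(1)$ is unchanged too, because Rényi entropies are monotone in $q$ and $D(q)$ is continuous at $q=1$. ∎

We now determine the possible values of the information dimension.

**Theorem 3.**

*(a) Every compact connected pattern, other than a point, that is invariant under rotation by $90^\circ$ has $D(1)\ge1/2$.*

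*(b) Every self-similar dendrite has $1/2<D(1)<1$.*

*(c) If the generator consists of the two axes alone, then*
$$
D(1)\le\frac{\log(2\sqrt{b-1})}{\log b},\qquad \frac1{D_f}=\frac{\log b}{\log(2b-1)}.
$$
*In particular, $D(1)<1/D_f$ for every odd $b\ge11$.*

*(d) The pairs $(D_f,D(1))$ of self-similar dendrites are dense in $[1,2]\times[\frac12,1]$. Every point of this rectangle is attained by a hierarchical dendrite, with $D_f$ its box dimension.*

*Proof. Part (a).* By symmetry, $H(\mathbf z_n)=H(\mathbf x_n)+O(1)$. Combine (3) with $H(\mathbf x_n,\mathbf z_n)\le H(\mathbf x_n)+H(\mathbf z_n)$.

*Part (b).* Theorem 2(c) gives $D(1)<D(0)=1$.

For the lower bound, note that rows and columns have the same law $\nu$. Let $R_n$ be the probability that an independently chosen row and column meet in a level-$n$ cell. Jensen's inequality gives
$$
2H(\mathbf x_n)-H(\mathbf x_n,\mathbf z_n)\ge-\log R_n.
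$$
By (9), whatever the first $n$ digits of a column or row are, digit $n+4$ equals $m$ with probability at least $c$. Since $(m,m)\notin\mathcal A$, we have $R_{n+4}\le(1-c^2)R_n$. Together with (3), this gives $2D(1)>1$.

*Part (c).* The events $x_k\ne0$ and $z_k\ne0$ are disjoint and equally likely, so each has probability at most $1/2$. Hence
$$
H(x_k)\le\log2+\tfrac12\log(b-1). \tag{11}
$$
The bound follows from $H(\mathbf x_n)\le\sum_kH(x_k)$. For $b=11$ it gives $D(1)<0.770$, whereas $1/D_f>0.787$. For $b\ge13$ we have $\log_2b>3.7$, so
$$
D(1)D_f\le\Big(\frac12+\frac1{\log_2b}\Big)\Big(1+\frac1{\log_2b}\Big)<1.
$$

*Part (d).* We use four types of generator with $m\ge4$, one for each corner of the rectangle. Each consists of the axes, the sites of the octant $0<z<x\le m-1$ listed in Table II, and their symmetric images.

| Type | Sites in the octant | Shape | $(d,s)$ |
|---|---|---|---|
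| 1 | none | cross | $(1,\frac12)$ |
| 2 | $x$ even | comb with square envelope | $(2,\frac12)$ |
| 3 | $x$ even and $x+z\le m$ | comb with $45^\circ$ envelope | $(2,1)$ |
| 4 | $x+z\in\{m,m+1\}$ | cross with staircase branches | $(1,1)$ |

*Table II. The four extremal generators.*

Each added branch is a path attached to an axis by one bond. No bond crosses a diagonal, so all four are trees. Counting sites gives $\log N=d\log b+O(1)$.

We claim that, whatever the other generators are, a generator from Table II used at level $k$ satisfies
$$
H(x_k)\le s\log b+C,\qquad H(z_k\mid x_k)\le(1-s)\log b+C, \tag{12}
$$
with $C$ absolute. We drop the index $k$. For $s=1/2$ the first inequality implies the second, since $H(z\mid x)\le H(z)=H(x)$. Type 1 is therefore settled by the argument for (11).

For the other types define the depth of the digit. Put $L=m-\max(|x|,|z|)$ for type 2, and $L=m+1-|x|-|z|$ for types 3 and 4. By Lemma 2, it is enough to bound the tail of $L$ when the generator is used at the first level.

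For types 2 and 3, every point inside the envelope is within a bounded number of cell widths of a cell, and hence of its midlines. Each time the walker advances by a fixed number of cell widths, it is absorbed with probability at least $c$. So $\Pr(L\ge\ell)\le Ce^{-c\ell}$.

For type 4, the staircases form a closed fence apart from four gaps on the diagonals, each one cell wide. A walker landing at depth $L\ge3$ must pass a gap. Beurling's estimate gives $\Pr(L\ge3)\le Cb^{-1/2}$, while always $L\le b$.

In all three cases $\mathbb E\log(1+L)\le C$. Comparison with the probabilities $6/[\pi^2(1+\ell)^2]$ gives
$$
H(L)\le2\,\mathbb E\log(1+L)+\log(\pi^2/6)\le C.
$$

For types 3 and 4, the pair $(x,L)$ determines $z$ up to sign, and $H(x)\le\log b$. For type 2, $L$ determines $x$ up to sign unless $|x|<|z|$, and that event has probability at most $1/2$. So $H(x)\le H(L)+2\log2+\frac12\log b$. This proves (12).

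Now use
$$
H(\mathbf x_n,\mathbf z_n)-\sum_{k\le n}H(z_k\mid x_k)\ \le\ H(\mathbf x_n)\ \le\ \sum_{k\le n}H(x_k).
$$
With (3) and (12), any sequence of generators from Table II satisfies
$$
H(\mathbf x_n)=\sum_{k\le n}s_k\log b_k+O(n)+o\big(\log(1/\epsilon_n)\big).
$$
The logarithm of its number of level-$n$ cells is $\sum_{k\le n}d_k\log b_k+O(n)$. Both $O(n)$ terms have absolute constants.

Write a given point of the rectangle as a convex combination of the four corners, with weights $\theta_1,\dots,\theta_4$. For a parameter $T\geq1$, form a block of four generators in which type $i$ has $\log b=\theta_iT+O(1)$.

Repeating one block periodically gives a self-similar dendrite by (P2). Its pair $(D_f,D(1))$ is within $O(1/T)$ of the given point, which proves density.

Using successive blocks with $T=1,2,3,\dots$ attains the point exactly. The limits exist along all $\epsilon$, because each block contributes a vanishing fraction of $\log(1/\epsilon)$. ∎

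The conjecture therefore fails in both directions, already for patterns with straight branches. As $b\to\infty$, the cross has $D(1)\to1/2$ while $1/D_f\to1$. The comb of type 3 has $D(1)\to1$ while $1/D_f\to1/2$. The reason is that $D_f$ counts the screened interior, whereas $D(1)$ depends on how the unscreened front is oriented relative to the strips. The measured value $D(1)=0.70\pm0.06$ [4] lies inside the allowed interval.

## 5. Summary and Outlook

For regular dendrites, the area and perimeter length spectra run from $D_f-1$ to $D_f$. This explains the branching parameter fitted in [4]. For self-similar dendrites, the Laplace equation yields the approximate branching law (4), and with it the multifractality of the growth rate and the joint spectrum (8). Among hierarchical dendrites, $1/2\le D(1)\le1$ is the only restriction on the information dimension at a given $D_f$.

These results concern patterns of prescribed geometry. We have not shown that a growing crystal satisfies (R1), nor excluded that the dynamics selects shapes with $D(1)$ close to $1/D_f$. Theorem 3 shows that such an agreement cannot follow from harmonicity, symmetry and self-similarity alone. Explaining which point of the rectangle a growing dendrite selects remains open, as does the growth rate spectrum for $q<0$.

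## References

1. J. S. Langer: Rev. Mod. Phys. **52** (1980) 1.
2. Y. Couder, F. Argoul, A. Arneodo, J. Maurer and M. Rabaud: Phys. Rev. A **42** (1990) 3499.
3. H. Miki and H. Honjo: Phys. Rev. E **86** (2012) 061603; arXiv:1303.0116.
4. H. Miki and H. Honjo: *Multifractal Distribution of Dendrite on One-dimensional Support*, arXiv:1303.0612.
5. C. Meneveau and K. R. Sreenivasan: Phys. Rev. Lett. **59** (1987) 1424.
6. N. G. Makarov: Proc. London Math. Soc. **51** (1985) 369.
7. A. Manning and K. Simon: Trans. Amer. Math. Soc. **365** (2013) 213.
8. B. Bárány, A. Ferguson and K. Simon: *Slicing the Sierpiński gasket*, arXiv:1301.7077.
9. L. Carleson: Ann. Acad. Sci. Fenn. Ser. A I Math. **10** (1985) 113.
10. F. Przytycki, M. Urbański and A. Zdunik: Ann. of Math. **130** (1989) 1.
11. D.-J. Feng and K.-S. Lau: Math. Res. Lett. **9** (2002) 363.
12. R. Gross: *A conformal Skorokhod embedding*, Electron. Commun. Probab. **24** (2019); arXiv:1905.00852.
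13. T. Vicsek: J. Phys. A **16** (1983) L647.
14. L. L. Cristea and B. Steinsky: Geom. Dedicata **141** (2009) 1.
15. Ch. Pommerenke: *Boundary Behaviour of Conformal Maps* (Springer, 1992).
16. J. B. Garnett and D. E. Marshall: *Harmonic Measure* (Cambridge University Press, 2005).
17. C. J. Bishop and Y. Peres: *Fractals in Probability and Analysis* (Cambridge University Press, 2017), §1.4.
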